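\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\hp}{\hat\psi}
\newcommand{\Kt}{\tilde K}
\newcommand{\Lie}{\mathcal L}

\title{\bf Supersymmetric Backgrounds from Calibration Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how much of type II supersymmetry is captured by exterior differential equations on spinor bilinears. We make no Ansatz on the ten-dimensional metric and no assumption on the causal type of the Killing vector. The calibration equations for strings, D-branes, NS5-branes and Kaluza--Klein monopoles hold if and only if the background becomes supersymmetric after a null term is added to the RR flux. As a consequence they are equivalent to supersymmetry for Minkowski and AdS vacua of every dimension $d\geq2$, including the two-dimensional vacua for which this was open. In general the equivalence is false, and no further form equation can repair it: there is a Ricci-flat solution without Killing spinors that obeys all of them. On solutions of the field equations we show that boundary conditions remove the discrepancy. A calibrated solution is supersymmetric if it is asymptotically flat or Kaluza--Klein. If the Killing vector is null and twist-free, the squared norm of the supersymmetry breaking is subharmonic on the wave fronts.
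\end{abstract}

\section{Introduction}

Supersymmetric backgrounds with fluxes are much easier to study once the spinors have been traded for differential forms. Gra\~na, Minasian, Petrini and Tomasiello \cite{gmpt} showed that on a six-manifold of SU(3) structure supersymmetry implies two equations for the pure spinors $e^{iJ}$ and $\Omega$. One of them is a twisted version of Hitchin's generalized Calabi--Yau condition \cite{hitchin}. They also noted that their equations retain only part of the information in the supersymmetry variations. This paper is about the converse problem: when do equations on forms imply supersymmetry?

For four-dimensional vacua a complete system was found in \cite{gmpt2}. Its equations turned out to be calibration conditions for D-branes \cite{cal}, which led to the conjecture that supersymmetry and calibrations are always equivalent \cite{lpt,lmt}. Two-dimensional vacua have been an obstacle. They obey an additional equation for which no calibration interpretation was known \cite{pt,rosa}.

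Without any Ansatz, the best results so far are the following. Tomasiello \cite{t} found that the pure spinor equations descend from
$$
d_H(e^{-\phi}\Phi)=-(\iota_K+\Kt\wedge)F\ ,
$$
where $\Phi$, $K$ and $\Kt$ are bilinears of the two supersymmetry parameters. Together with $\Lie_Kg=0$ and $d\Kt=\iota_KH$, this describes D-brane and string calibrations \cite{m}. To reach supersymmetry he had to add ``pairing equations'', which involve two auxiliary vectors. When the Killing vector $K$ is null, Giusto, Martucci, Petrini and Russo \cite{gmpr} identified the missing conditions with one light-cone component of the gravitino variation and wrote them as 31 equations in adapted coordinates. When $K$ is timelike, Legramandi, Martucci and Tomasiello \cite{lmt} replaced the pairing equations by scalar equations and two equations for five-forms, which they associate with NS5-branes and Kaluza--Klein monopoles. This established the conjecture in the timelike case. The null case, which contains the vacua of \cite{gmpt} and those of \cite{pt,rosa}, was left open.

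We will treat both cases at once. Call a background \emph{calibrated} if it obeys the form equations just listed, without the pairing equations. Our first result is, schematically,
\begin{equation}\label{intro}
\text{calibrated}\ \Longleftrightarrow\ \delta\psi_M=K_M\chi\ ,\ \ \delta\lambda=0\ \Longleftrightarrow\ \text{supersymmetric with flux }F+\Delta F\ .
\end{equation}
Here $K\wedge\Delta F=\iota_K\Delta F=0$. The spinor $\chi$ vanishes where $K$ is timelike, which recovers the result of \cite{lmt}. Where $K$ is null it has fifteen components. In particular the calibration equations characterize exactly which metrics, dilatons and NS fluxes can be made supersymmetric by some RR flux.

The conjecture then becomes a question about $\chi$, and we answer it as follows.
\begin{itemize}
\item For Minkowski and AdS vacua of any dimension $d\geq2$ one has $\chi=0$, and the conjecture is true.
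\item In general it is false, even if one imposes the field equations, adds any other form equations, and allows a change of the spinor.
\item For solutions that are asymptotically flat, possibly times a compact space, it is true again.
\item On any solution with $K$ null and twist-free, $\chi$ obeys a maximum principle, so that supersymmetry on the boundary of a region of a wave front propagates to its interior.
\end{itemize}

In section \ref{sec:sp} we collect the spinor algebra we need. In section \ref{sec:cal} we write the calibration equations as linear conditions on the supersymmetry variations. These are solved in section \ref{sec:cond}, which proves (\ref{intro}) and its consequence for vacua. Up to that point, as in \cite{gmpt}, neither Bianchi identities nor field equations are used. We impose them in section \ref{sec:eom}, which contains the remaining three results. The Clifford algebra computations are in the Appendix.

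\section{Spinors and forms}\label{sec:sp}

We use the conventions of \cite{lmt}. The metric is mostly plus, the gamma matrices are real, $\gamma$ is the chirality operator and $\bar\alpha=\alpha^t\gamma_0$. All spinors are commuting and all fields are smooth. Vectors are identified with one-forms, and forms with bispinors through $dx^M\to\gamma^M$. Juxtaposition is the Clifford product, and $(C)_k$ is the $k$-form part of $C$. For a $k$-form,
\begin{equation}\label{cl}
\begin{gathered}
\gamma^MC=(dx^M\wedge+\iota^M)C\ ,\qquad C\gamma^M=(-)^k(dx^M\wedge-\iota^M)C\ ,\\
\gamma^MC\gamma_M=(-)^k(10-2k)C\ .
\end{gathered}
\end{equation}
We set $C^\dagger=(-)^{k(k+1)/2}C$. This operation reverses products, and
\begin{equation}\label{adj}
\overline{C\alpha}=\bar\alpha\,C^\dagger\ ,\qquad \bar\alpha\beta=-\bar\beta\alpha\ ,\qquad(\alpha\bar\beta)^\dagger=-\beta\bar\alpha\ .
\end{equation}
The one-form part of $\alpha\bar\beta$ has components $\frac1{32}\bar\beta\gamma_M\alpha$.

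The supersymmetry parameter is a doublet $\e=(\e_1,\e_2)$ of Majorana--Weyl spinors. The first has positive chirality. The second has negative chirality in IIA and positive chirality in IIB. We assume that neither of them vanishes anywhere, and relax this at the end of section \ref{sec:cond}. The bilinears are
\begin{equation}
\begin{gathered}
\Phi=\e_1\eb_2\ ,\qquad \e_i\eb_i=K_i+\Omega_i+(\e_i\eb_i)_9\ ,\\
K=\tfrac12(K_1+K_2)\ ,\qquad \Kt=\tfrac12(K_1-K_2)\ .
\end{gathered}
\end{equation}
Here $K_i$ is a one-form, $\Omega_i$ is a five-form, and the nine-form is $\gamma K_i$ times the chirality of $\e_i$.

The following facts are standard \cite[section 2.1]{t}. Each $K_i$ is null and future directed, and its multiples are the only vectors that annihilate $\e_i$. Choose a null vector $n_i$ with $n_i\cdot K_i=1$, and let $T_i$ be the eight-dimensional space orthogonal to both. Then $\Omega_i=K_i\wedge\Upsilon_i$, where $\Upsilon_i$ is the four-form of a Spin(7) structure on $T_i$. In particular $\iota_y\Upsilon_i\neq0$ for $0\neq y\in T_i$. Any spinor with the chirality of $\e_i$ decomposes uniquely, according to $16\to1\oplus7\oplus8$, as
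\begin{equation}\label{dec}
\zeta=s\,\e_i+\zeta'+n_i\,y\,\e_i\ ,\qquad s\in\mathbb R\ ,\quad y\in T_i\ ,\quad K_i\zeta'=0\ ,\quad \eb_in_i\zeta'=0\ .
\end{equation}
The spinors $\zeta'$ are spanned by $\gamma_{ab}\e_i$, with $a,b$ along $T_i$.

We will need the lowest components of $\zeta\eb_i$:
\begin{equation}\label{low}
(\zeta\eb_i)_1=sK_i-y\ ,\qquad (\zeta\eb_i)_3=K_i\wedge\tau+n_i\wedge y\wedge K_i-\iota_y\Upsilon_i\ .
\end{equation}
The terms in $y$ follow by applying $(n_i\wedge+\iota_{n_i})(y\wedge+\iota_y)$ to $\e_i\eb_i$. The bispinor $\zeta'\eb_i$ is annihilated by $K_i$ on both sides, so it is $K_i$ wedged with a form on $T_i$. That form has no scalar part, and its two-form part is $\tau_{ab}\propto\eb_in_i\gamma_{ab}\zeta'$. Since $\bar\alpha n_i\beta$ is definite on the kernel of $K_i$, we have $\tau=0$ only if $\zeta'=0$.

The vector $K$ is nowhere zero. It is null where $K_1\wedge K_2=0$ and timelike elsewhere. Fix a timelike vector field $t$ and define a positive definite product by
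\begin{equation}\label{ip}
\langle\alpha,\beta\rangle=\frac{\bar\alpha\,t\,\beta}{64\,K\cdot t}\ .
\end{equation}
For doublets a sum over the two entries is always understood, so that $\langle\e,\e\rangle=1$.

At a null point choose a null $n$ with $n\cdot K=1$. If $K\beta=0$ then $\beta=\frac12Kn\beta$. Hence, for $\alpha,\beta$ in the kernel of $K$, any bilinear $\bar\alpha X_1\cdots X_k\beta$ with all $X_j\cdot K=0$ vanishes, including $\bar\alpha\beta$. It follows that
\begin{equation}\label{nullbil}
\bar\alpha\gamma_M\beta=64\,\langle\alpha,\beta\rangle K_M\qquad\text{if }K\alpha=K\beta=0\ .
\end{equation}
On this kernel (\ref{ip}) does not depend on $t$. Also $K_i=2m_iK$ at such a point, where $m_i=\langle\e_i,\e_i\rangle$.

\section{Fluxes and calibration equations}\label{sec:cal}

In this section we introduce the fluxes and express the form equations through the supersymmetry variations. We use the democratic formalism \cite{demo}. The total RR flux $F$ is even in IIA, odd in IIB, and self-dual: $\gamma F=F$. Let $H_M=\iota_MH$ and
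\begin{equation}
R^1_M=\frac{e^\phi}{16}F\gamma_M\e_2\ ,\qquad R^2_M=\frac{e^\phi}{16}F^\dagger\gamma_M\e_1\ .
\end{equation}
With the upper sign for $i=1$, the variations of the gravitino, of the modified dilatino and of the dilatino are
\begin{equation}\label{var}
\begin{aligned}
\psi^i_M&=\left(\nabla_M\mp\tfrac14H_M\right)\e_i+R^i_M\ ,\\
\rho_i&=\left(\gamma^M\nabla_M\mp\tfrac14H-d\phi\right)\e_i\ ,\\
\lambda_i&=\gamma^M\psi^i_M-\rho_i=\left(d\phi\mp\tfrac12H\right)\e_i+\gamma^MR^i_M\ .
\end{aligned}
\end{equation}
The doublet $\e$ is a Killing spinor if all of these vanish.

We say that a background is \emph{calibrated by} $\e$ if
\begin{subequations}\label{C}
\begin{align}
&\Lie_Kg=0\ ,\qquad d\Kt=\iota_KH\ ,\label{C1}\\
&d_H(e^{-\phi}\Phi)=-(\iota_K+\Kt\wedge)F\ ,\label{C2}\\
&e^{2\phi}d(e^{-2\phi}\Omega_i)=\mp\,\iota_H(\e_i\eb_i)_9+2\,\iota^M(R^i_M\eb_i)_7\ ,\label{C3}\\
&\nabla^M\Kt_M=\tfrac18e^\phi\,(\gamma^MF\gamma_M\Phi^\dagger)_0\ .\label{C4}
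\end{align}
\end{subequations}
Here $d_H=d-H\wedge$ and $\iota_H=\frac16H_{MNP}\iota^M\iota^N\iota^P$. The spinors enter only through their bilinears, since
$$
R^1_M\eb_1=-\tfrac1{16}e^\phi F\gamma_M\Phi^\dagger\ ,\qquad R^2_M\eb_2=\tfrac1{16}e^\phi F^\dagger\gamma_M\Phi\ .
$$

None of these equations is new. The first two lines are those of \cite{t}; for four-dimensional vacua (\ref{C2}) gives the pure spinor equations. The two equations (\ref{C3}) are the six-form parts of (2.31) and (2.33) in \cite{lmt}. Their sum and difference are the NS5-brane and Kaluza--Klein monopole equations of that paper, and (\ref{C4}) is its equation (2.45). The interpretation of the monopole equation as a calibration is less direct than that of the others, and nothing below depends on it.

We show in the Appendix that, for arbitrary fields and arbitrary $\e$, the four lines of (\ref{C}) are respectively equivalent to
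\begin{subequations}\label{R}
\begin{align}
&\eb_1\gamma_N\psi^1_M+\eb_2\gamma_M\psi^2_N=0\ ,\label{R1}\\
&\rho_1\eb_2+\gamma^M\e_1\bar\psi^2_M=0\ ,\qquad \rho_2\eb_1+\gamma^M\e_2\bar\psi^1_M=0\ ,\label{R2}\\
&dx^M\wedge(\psi^i_M\eb_i)_3=(\rho_i\eb_i)_4\ ,\label{R3}\\
&\eb_1\gamma^M\psi^1_M=\eb_2\gamma^M\psi^2_M\ .\label{R4}
\end{align}
\end{subequations}
The fluxes no longer appear explicitly. What remains is a linear problem at each point, of the same form in IIA and IIB.

\section{Conditions for supersymmetry}\label{sec:cond}

We now solve (\ref{R}). The first equation in (\ref{R2}) is an identity in a tensor product of two spinor spaces. Apply to the second factor a linear function $\ell$ with $\ell(\e_2)=0$. This gives $\ell(\psi^2_M)\gamma^M\e_1=0$, so that $\ell(\psi^2_M)$ is proportional to $K_{1M}$. Therefore $\psi^2_M$ is $K_{1M}$ times a spinor, up to multiples of $\e_2$. Substituting back, and arguing in the same way for the second equation, we find
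\begin{equation}\label{step1}
\psi^1_M=K_{2M}\zeta_1+p_{2M}\e_1\ ,\qquad \psi^2_M=K_{1M}\zeta_2+p_{1M}\e_2\ ,\qquad\rho_i=-p_i\e_i\ ,
\end{equation}
for some spinors $\zeta_i$ and one-forms $p_i$. A multiple of $K_1$ in $p_1$ can be absorbed in $\zeta_2$, and a multiple of $K_2$ in $p_2$ can be absorbed in $\zeta_1$.

Decompose $\zeta_i$ as in (\ref{dec}), with components $(s_i,\zeta_i',y_i)$. At a timelike point we choose $n_1\propto K_2$ and $n_2\propto K_1$. At a null point any choice will do. By (\ref{low}), equation (\ref{R1}) reads
$$
K_{2M}\,(p_1-y_1+s_1K_1)_N+(p_2-y_2+s_2K_2)_M\,K_{1N}=0\ .
$$
Thus $p_i-y_i$ is a multiple of $K_i$, and we absorb it, which changes only the scalars $s_i$. We are left with
\begin{equation}
p_i=y_i\ ,\qquad s_1=-s_2\equiv s\ .
\end{equation}
There remain 31 unknowns $(y_i,\zeta_i',s)$. For null $K$ they correspond to the 31 equations of \cite{gmpr}.

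Next we insert (\ref{step1}) in (\ref{R3}). For $i=1$ this gives $K_2\wedge(\zeta_1\eb_1)_3+\iota_{y_1}\Omega_1=0$. We have $K_2\wedge n_1\wedge K_1=0$ at both kinds of points, and $\iota_{y_1}\Omega_1=-K_1\wedge\iota_{y_1}\Upsilon_1$. Using (\ref{low}), and doing the same for $i=2$, we obtain
\begin{equation}\label{key}
K_2\wedge K_1\wedge\tau_1=2K\wedge\iota_{y_1}\Upsilon_1\ ,\qquad K_1\wedge K_2\wedge\tau_2=2K\wedge\iota_{y_2}\Upsilon_2\ .
\end{equation}
The vectors $K_1$, $K_2$ and $K$ all lie in the plane spanned by $K_i$ and $n_i$. In each equation the left hand side has two legs along $T_i$ and the right hand side has three, so the two sides vanish separately. We can now go through the representations of Spin(7).

\medskip
\underline{$8\oplus8$}: since $K\neq0$, we get $\iota_{y_i}\Upsilon_i=0$ and hence $y_i=0$. This holds at every point, because it is the sum of $K_1$ and $K_2$ that appears in (\ref{key}). In particular $p_i=0$ and $\rho_i=0$.

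\medskip
\underline{$7\oplus7$}: at a timelike point $K_1\wedge K_2\neq0$, so $\tau_i=0$ and $\zeta_i'=0$. At a null point there is no condition.

\medskip
\underline{Scalars}: equation (\ref{R4}) has become $s\,K_1\cdot K_2=0$. It sets $s=0$ at a timelike point and is empty at a null point.

\medskip
The table shows which equation removes which unknown.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}\hline
 & $y_i$ \ ($8\oplus8$) & $\zeta_i'$ \ ($7\oplus7$) & $s$ \ ($1$)\\\hline\hline
$K$ timelike & (\ref{C3}) & (\ref{C3}) & (\ref{C4})\\\hline
$K$ null & (\ref{C3}) & free & free\\\hline
\end{tabular}
\end{center}
At a null point we have found $\psi_M=K_M\chi$ with $\chi=(2m_2\zeta_1,2m_1\zeta_2)$. This doublet is annihilated by $K$, and $\langle\chi,\e\rangle=2m_1m_2(s_1+s_2)=0$. At a timelike point all variations vanish. We have proved that (a) implies (b) in the following statement.

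\begin{quote}
{\bf I.} \emph{In IIA and in IIB the following are equivalent.}

(a) \emph{The background $(g,H,\phi,F)$ is calibrated by $\e$.}

(b) \emph{There is a doublet $\chi$ such that}
\begin{equation}\label{defect}
\psi_M=K_M\chi\ ,\qquad\lambda=0\ ,\qquad K\chi=0\ ,\qquad\langle\chi,\e\rangle=0\ .
\end{equation}

(c) \emph{There is a self-dual form $\Delta F$ of the parity of $F$, with $K\wedge\Delta F=\iota_K\Delta F=0$, such that $\e$ is a Killing spinor of $(g,H,\phi,F+\Delta F)$.}

\emph{Both $\chi$ and $\Delta F$ vanish where $K$ is timelike.}
\end{quote}

The last sentence holds because a timelike $K$ is invertible in the Clifford algebra. Notice that $\chi$ is smooth even where the causal type changes, since $K$ has no zeros.

Assume (b), so that also $\rho=0$. Then (\ref{R}) is trivial at timelike points. At null points (\ref{R1}) follows from (\ref{nullbil}) and $\langle\chi,\e\rangle=0$. The other three equations hold because $K$ annihilates $\e_i$ and $\chi_i$. Hence (b) implies (a).

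For (c), the conditions on $\Delta F$ say that $K\,\Delta F=\Delta F\,K=0$. At a null point $\Delta F$ is therefore a sum of terms $\alpha\bar\beta$, where $\alpha$ and $\beta$ are annihilated by $K$ and have the chiralities of $\e_1$ and $\e_2$. Such a term leaves $\rho$ unchanged. By (\ref{adj}) and (\ref{nullbil}) it changes $\psi_M$ by
\begin{equation}\label{shift}
4e^\phi K_M\big(\langle\beta,\e_2\rangle\,\alpha\ ,\ -\langle\alpha,\e_1\rangle\,\beta\big)\ .
\end{equation}
The doublet in brackets is annihilated by $K$ and orthogonal to $\e$, so (c) implies (b). Conversely, given $\chi$, take
\begin{equation}
\Delta F=\frac{e^{-\phi}}4\left(\frac{\e_1\bar\chi_2}{m_1}-\frac{\chi_1\eb_2}{m_2}+\frac{\langle\chi_1,\e_1\rangle}{m_1m_2}\,\Phi\right)\ .
\end{equation}
This is smooth and globally defined. Using $\langle\chi_2,\e_2\rangle=-\langle\chi_1,\e_1\rangle$, the three contributions (\ref{shift}) add up to $-K_M\chi$. This completes the proof of I.

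All fifteen components of $\chi$ do occur. In flat space with a null coordinate $u$, the doublets with $K=du$ form a sphere $S^{15}$. Any curve $\e(u)$ on this sphere satisfies (\ref{defect}) with $\chi=d\e/du$. The condition $\chi=0$ corresponds to equations (2.37c--e) of \cite{gmpr}. By (c), its only effect is to fix fifteen components of the RR flux. The shift $\Delta F$ need not preserve the Bianchi identities, and we will see in section \ref{sec:eom} that this matters.

\subsection*{Vacua}

Consider a warped product of Minkowski$_d$ or AdS$_d$, $d\geq2$, with a Riemannian manifold. As usual, all fields respect the symmetry of the external factor, and $\e$ is a sum of products of internal spinors with constant or Killing spinors of that factor. No restriction is placed on the norms, the purity or the relative orientation of the internal spinors.

The external gravitino variation then has the form
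\begin{equation}
\psi_\mu=\gamma_\mu\,\Xi
\end{equation}
for some doublet $\Xi$. This is clear for the derivative of the external spinor and for the warping term. It holds for the fluxes because each of their terms contains either no external leg or the whole external volume form.

Since $K$ is causal and not zero, it has a nonzero external part. For $d\geq2$ the external null vectors span the external tangent space, so one of them, $X$, has $X\cdot K\neq0$. Contracting (\ref{defect}) with $X$ gives $(X\cdot K)\chi=X\,\Xi$, and therefore $X\chi=0$. Then $2(X\cdot K)\chi=(XK+KX)\chi=0$. We conclude:

\begin{quote}
{\bf II.} \emph{A Minkowski$_d$ or AdS$_d$ configuration of this kind, with $d\geq2$, is calibrated by $\e$ if and only if $\e$ is a Killing spinor.}
\end{quote}

For extended supersymmetry one applies this to each real supercharge. In particular, the additional equation found in \cite{pt,rosa} for two-dimensional $\mathcal N=(2,0)$ vacua follows from the five-form equations (\ref{C3}), given (\ref{C1}) and (\ref{C2}). The same system is complete for $\mathcal N=(1,0)$ vacua. In both cases $K$ is null and (\ref{C4}) can be dropped.

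\subsection*{Zeros of one spinor}

The common sector solutions in \cite{gmpt} have only one nonzero parameter. Let us therefore allow one of the $\e_i$, but not both, to vanish at some points. If the algebraic equation $\lambda=0$ is added to (\ref{C}) at those points, (a) and (b) remain equivalent.

Indeed, suppose $\e_2=0$ at a point. Then (\ref{R2}) gives $\psi^2_M=K_M\chi_2$ and $\rho_2=0$, and $\lambda_2=0$ gives $K\chi_2=0$. By (\ref{R1}) and (\ref{low}), every $\psi^1_M$ lies in the 7. Thus $(\psi^1_M\eb_1)_5=K\wedge Z_M$, where the four-form $Z_M\in\Lambda^4_7T_1$ determines $\psi^1_M$. By (\ref{A3}), equation (\ref{C3}) becomes $K\wedge dx^M\wedge Z_M=0$, that is, $K^MZ_M=0$ and $e^a\wedge Z_a=0$. The wedge product $T_1\otimes\Lambda^4_7\to\Lambda^5$ is injective; this is the algebraic content of the theorem that a closed Spin(7) form is parallel \cite{fer}. Hence $Z_a=0$, and (\ref{defect}) follows. The converse is checked as before.

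Statement II and the results below use only (\ref{defect}), so they extend to this situation.

\section{Solutions of the field equations}\label{sec:eom}

From now on a \emph{solution} is a background that obeys all bosonic field equations and Bianchi identities, without localized sources. One might hope that these force $\chi$ to vanish, or at least that $\chi$ can be removed by changing $\e$, as in the flat example above. We first show that this is not so, and then that boundary conditions supply what is missing.

\subsection{A calibrated solution without supersymmetry}

Take $H=F=0$, a constant dilaton, and a metric of gyraton type \cite{fiz},
\begin{equation}\label{gyr}
ds^2=2\,du\,(dv+A)+W\,du^2+dx^adx^a\ ,\qquad a=1,\dots,8\ ,
\end{equation}
with $A=A_a(x)dx^a$ and $W=W(x)$. Let $b=dA$. In the frame $e^+=du$, $e^-=dv+A+\frac12Wdu$, $e^a=dx^a$, the nonzero components of the connection and of the Ricci tensor are
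\begin{equation}
\begin{gathered}
\omega_{ab}=-\tfrac12b_{ab}\,du\ ,\qquad\omega_{+a}=\tfrac12b_{ac}\,dx^c+\tfrac12\partial_aW\,du\ ,\\
\mathrm{Ric}_{+c}=-\tfrac12\partial_ab_{ac}\ ,\qquad \mathrm{Ric}_{++}=-\tfrac12\partial_a\partial_aW+\tfrac14b_{ac}b_{ac}\ .
\end{gathered}
\end{equation}
Let $\e$ have constant components, with $\gamma^+\e=0$ and $K=du$. Then $\psi_M=-\frac14K_M\,b\,\e$ and $\lambda=0$. Also $\langle b\,\e,\e\rangle=0$, because a transverse two-form acts antisymmetrically. So (\ref{defect}) holds for every $A$ and $W$.

Now choose
\begin{equation}\label{ex}
A=x^1x^2\,dx^3\ ,\qquad W=\tfrac12(x^1x^2)^2\ .
\end{equation}
Then $\partial_ab_{ac}=0$ and $\partial_a\partial_aW=(x^1)^2+(x^2)^2=\frac12b_{ac}b_{ac}$, so the metric is Ricci-flat. The spinor curvature in the plane $(e_1,e_+)$ is $-\frac14\gamma^{23}$ plus a combination of the $\gamma^{+a}$. It preserves the kernel of $\gamma^+$, and acts as $-\frac14\gamma^{23}$ both on this kernel and on the quotient by it. It is therefore invertible, and there is no parallel spinor on any open set.

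Adding more form equations cannot help. Every bilinear of $\e$ is $du$ wedged with a constant form in the $dx^a$, and does not depend on $A$ or $W$. Forms of this type are closed. The Hodge star, and the maps that act with gamma matrices as in $C\mapsto\gamma^MC\gamma_M$, send them to forms of the same type, again independently of $A$ and $W$. Finally, any form made by multiplying two or more of them and contracting indices is zero. The reason is that a factor $du$ gives zero when contracted, as $g^{uu}=g^{ua}=0$, while two uncontracted ones give $du\wedge du=0$. Every such expression therefore has the same value for (\ref{ex}) as for flat space, $A=W=0$, where $\e$ is a Killing spinor.

\begin{quote}
{\bf III.} \emph{The metric (\ref{gyr}), (\ref{ex}) is a calibrated solution of IIA and IIB with no Killing spinors, even locally. It satisfies every form equation that is valid in all supersymmetric backgrounds and is built from the bilinears, the fluxes and the dilaton by means of $d$, $*$, products and contractions. No system of such equations, together with $\Lie_Kg=0$, is equivalent to supersymmetry.}
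\end{quote}

That a wave of type (\ref{gyr}) can break supersymmetry is well known; see for instance \cite{fig,vsi}. The point here is that the form equations cannot detect it.

\subsection{The fermion field equations}

To control $\chi$ we use the fact that a supersymmetry variation solves the linearized fermion equations. The explicit flux couplings will not be needed. By \cite[eq.~(2.4)]{demo}, the fermion kinetic terms of IIA (with any Romans mass) and of IIB are proportional to
$$
e^{-2\phi}\left(\bar\psi_M\gamma^{MNP}\nabla_N\psi_P-\bar\lambda\gamma^M\nabla_M\lambda+2\bar\lambda\gamma^{MN}\nabla_M\psi_N\right)\ .
$$
Substitute $\psi_M=\hp_M+\frac18\gamma_M\lambda$. The mixed derivative terms cancel, and the coefficient of $\bar\lambda\gamma^M\nabla_M\lambda$ becomes $-\frac98-1+\frac94=\frac18$. The linearized equations for $\Theta=(\hp,\lambda)$ thus read
\begin{equation}\label{P}
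\mathcal P\Theta\equiv\left(\gamma^{MNP}\nabla_N\hp_P\ ,\ \tfrac18\gamma^N\nabla_N\lambda\right)+\text{terms without derivatives of }\Theta=0\ .
\end{equation}
Because they come from a quadratic Lagrangian, any two solutions have a conserved current
\begin{equation}
j^N(\Theta,\Theta')=e^{-2\phi}\left(\bar{\hp}_M\gamma^{MNP}\hp'_P+\tfrac18\bar\lambda\gamma^N\lambda'\right)\ ,
\end{equation}
which is symmetric in its arguments. For any doublet $\eta$, let $G\eta=(\hp(\eta),\lambda(\eta))$ be its variation (\ref{var}). Local supersymmetry of the field equations says that $\mathcal PG\eta=0$ on every solution.

For a function $\theta$ we have $G(\theta\eta)=\theta\,G\eta+(d\theta\otimes\eta,0)$. Write down the conservation of $j(G(\theta\eta),G\eta')$ and use that of $j(G\eta,G\eta')$. The second derivatives of $\theta$ drop out by antisymmetry, and the coefficient of $\partial_M\theta$ gives
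\begin{equation}\label{nester}
j^M(G\eta,G\eta')=-\nabla_N\left(e^{-2\phi}\,\bar\eta\,\gamma^{MNP}\hp_P(\eta')\right)\ .
\end{equation}
This is the Witten--Nester identity \cite{wn}; for its use in type II theories see \cite{gmt}.

\subsection{Asymptotically flat solutions}

Let $\Sigma$ be a connected, complete, spacelike Cauchy hypersurface with unit normal $t$. We measure tensors and spinors with the positive norms defined by $t$; for spinors, $|\alpha|^2=-\bar\alpha t\alpha$. We denote by $\nabla^\Sigma$ the intrinsic connection and by $I,J$ orthonormal indices along $\Sigma$. Our assumptions are:
\begin{enumerate}
\item[(i)] there is a bounded, positive, continuous function $w$ with $\int w^2\theta^2\leq\int|d\theta|^2$ for all functions $\theta$ of compact support on $\Sigma$;
\item[(ii)] $\phi$ is bounded on $\Sigma$, and $H$, $F$, $d\phi$ and the second fundamental form are $o(w)$ at infinity;
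\item[(iii)] $\psi_I(\e)$ is square integrable on $\Sigma$, but $w\e$ is not.
\end{enumerate}
The main example is a $\Sigma$ that is asymptotic, outside a compact set, to $\mathbb R^d\times Y$ with $d\geq3$ and $Y$ compact. Then (i) is Hardy's inequality, with $w$ a multiple of $1/(1+r)$. Conditions (ii) and (iii) hold under the usual fall-off: $\phi$ is bounded, $|\e|$ tends to a nonzero constant, and $\nabla^\Sigma\e$ and the tensors in (ii) are $O(r^{-\kappa})$ with $\kappa>d/2$. No condition is imposed on the causal type or the twist of $K$.

\begin{quote}
{\bf IV.} \emph{A solution that is calibrated by $\e$ and satisfies {\rm(i)--(iii)} has a nonzero Killing spinor.}
\end{quote}

The argument follows the rigidity part of the positive energy theorem \cite{wn,gh}, in the functional setting of \cite{bc}. The input from section \ref{sec:cond} is that a calibrating spinor, although it need not be Killing, carries no Witten--Nester energy.

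Let $G_\Sigma\eta=(\hp_I(\eta),\lambda(\eta))$ and $D\eta=t\gamma^I\hp_I(\eta)$. Both depend only on the restriction of $\eta$ to $\Sigma$. Since $\gamma^{IJ}=\gamma^I\gamma^J-\delta^{IJ}$,
\begin{equation}\label{q}
q(\eta,\eta)\equiv-\int_\Sigma t\cdot j(G\eta,G\eta)=\|G_\Sigma\eta\|^2-\|D\eta\|^2\ .
\end{equation}
Here $\|G_\Sigma\eta\|^2=\int e^{-2\phi}\big(\sum_I|\hp_I|^2+\frac18|\lambda|^2\big)$ and $\|D\eta\|^2=\int e^{-2\phi}|D\eta|^2$. By (\ref{nester}), the bilinear form $q(\delta,\eta)$ vanishes if $\delta$ has compact support. By (\ref{defect}), $\hp_I(\e)=K_I\chi$ and $\lambda(\e)=0$, so the two integrands in (\ref{q}) are equal and
\begin{equation}\label{q0}
q(\e,\e)=0\ .
\end{equation}

Let $\mathcal B$ be the completion of the compactly supported doublets in the norm $\|\nabla^\Sigma\delta\|_{L^2}$. By (i) and Kato's inequality, $\|w\delta\|_{L^2}\leq\|\nabla^\Sigma\delta\|_{L^2}$ on $\mathcal B$. Together with Rellich's theorem, this shows that multiplication by a coefficient that is $o(w)$ is a compact map $\mathcal B\to L^2$. By (ii), $G_\Sigma$ is then a compact perturbation of $\nabla^\Sigma$. It has closed range and finite-dimensional kernel on $\mathcal B$. By continuity $q(\delta,\delta)=q(\delta,\e)=0$ for all $\delta\in\mathcal B$. In particular $\|D\delta\|=\|G_\Sigma\delta\|$, so $D:\mathcal B\to L^2$ has the same kernel as $G_\Sigma$ and also has closed range.

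We claim that the index of $D$ is not negative. It equals the index of $D_0=t\gamma^I\nabla^\Sigma_I$, because compact perturbations preserve the semi-Fredholm property and the index \cite[Theorem IV.5.26]{kato}. The operator $D_0$ is elliptic and formally skew-adjoint, so its cokernel consists of smooth $\zeta\in L^2$ with $D_0\zeta=0$. Since $\Sigma$ is complete, there are compactly supported cut-offs $0\leq\theta_k\leq1$ with $\theta_k\to1$ and $\sup|d\theta_k|\to0$. Then $\theta_k\zeta\to\zeta$ and $D_0(\theta_k\zeta)\to0$ in $L^2$. All coefficients of order zero are bounded, so $\|D\delta\|=\|G_\Sigma\delta\|$ gives
$$
\|\nabla^\Sigma\delta\|_{L^2}\leq C\left(\|D_0\delta\|_{L^2}+\|\delta\|_{L^2}\right)
$$
for $\delta$ of compact support. Hence $\theta_k\zeta$ converges in $\mathcal B$, and $\zeta$ belongs to the kernel of $D_0$ on $\mathcal B$. The cokernel of $D_0$ is thus contained in its kernel, which proves the claim.

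There are now two cases. If $D$ has a kernel in $\mathcal B$, a nonzero element $\eta$ of it obeys $G_\Sigma\eta=0$. If not, $D$ is onto, and we can solve $D\delta=-D\e$ with $\delta\in\mathcal B$. Then $\eta=\e+\delta$ has $q(\eta,\eta)=0$ by (\ref{q0}), and (\ref{q}) again gives $G_\Sigma\eta=0$. This $\eta$ is not zero, because $w\delta$ is square integrable and $w\e$ is not. In both cases $\eta$ is smooth by ellipticity.

It remains to extend $\eta$ off $\Sigma$. A linear system of Dirac type on a globally hyperbolic spacetime has a unique solution for given smooth Cauchy data \cite{muh}. We define $\eta$ on spacetime by the equation $\gamma^M\hp_M(\eta)=0$, which is of this type. Then all components of $\Theta=G\eta$ vanish on $\Sigma$. For a gamma-traceless $\hp$, the first equation in (\ref{P}) reads
$$
\gamma^N\nabla_N\hp^M-\gamma^M\nabla^N\hp_N=O(\Theta)\ ,
$$
where $O(\Theta)$ is linear in $\Theta$ and has no derivatives. Its gamma trace gives $\nabla^N\hp_N=O(\Theta)$. Therefore $\gamma^N\nabla_N\Theta=O(\Theta)$, and uniqueness gives $\Theta=0$ everywhere. This proves IV.

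\subsection{A maximum principle}

When $K$ is null and twist-free there is a local result. It needs no completeness and no fall-off of the fluxes, and it concerns $\e$ itself. Let the one-form $K$ be proportional to $du$, and write (\ref{defect}) as
\begin{equation}
G\e=(du\otimes\xi,0)\ ,\qquad K\xi=0\ ,\qquad f\equiv\langle\xi,\xi\rangle\ .
\end{equation}
We regard $\xi$ as a new supersymmetry parameter. In the rest of this subsection $\hp$ and $\lambda$ denote \emph{its} variations. We use a frame $(K,n,e_a)$, with components $\hp_K=K^M\hp_M$, $\hp_n=n^M\hp_M$ and $\hp_a$.

We have $G(u\xi)=u\,G\xi+G\e$, so both $G\xi$ and $u\,G\xi$ solve (\ref{P}). The symbol of $\mathcal P$ in the direction $du$ must then annihilate $G\xi$:
$$
\gamma^{MNP}K_N\hp_P=0\ ,\qquad K\lambda=0\ .
$$
Contract the first equation with $n$. Since $(n\wedge K)^2=1$, we get $\gamma^a\hp_a=0$, and hence $\gamma^{ab}\hp_b=-\hp_a$. Contracting with $e_a$ instead gives $K\hp_a+\gamma_a(K\wedge n)\hp_K=0$, whose gamma trace sets $\hp_K=0$. Altogether,
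\begin{equation}\label{alg}
\hp_K=0\ ,\qquad K\hp_a=0\ ,\qquad\gamma^a\hp_a=0\ ,\qquad K\lambda=0\ .
\end{equation}
With these relations $\hp_n$ drops out of $n\cdot j$, and (\ref{nullbil}) gives
\begin{equation}\label{jn}
n\cdot j(G\xi,G\xi)=64\,e^{-2\phi}Q\ ,\qquad Q\equiv\sum_a\langle\hp_a,\hp_a\rangle+\tfrac18\langle\lambda,\lambda\rangle\geq0\ .
\end{equation}

We now compute the other side of (\ref{nester}). The vector bilinear of $\xi$ is $fK$. Apply the symmetric part of (\ref{A1}) to $\xi$, and use that $K$ is Killing and that $\bar\xi\lambda=0$. This gives
$$
32\,(K_M\partial_Nf+K_N\partial_Mf)=\bar\xi\gamma_M\hp_N+\bar\xi\gamma_N\hp_M\ .
$$
In particular $\Lie_Kf=0$ and $32\,e_a(f)=\bar\xi n\hp_a+\bar\xi\gamma_a\hp_n$. Consider the two-form $\mathcal E^{MN}=\bar\xi\gamma^{MNP}\hp_P$. Its components along $(K,n)$, $(K,e_a)$ and $(e_a,e_b)$ vanish, by (\ref{alg}) and the remark before (\ref{nullbil}). The remaining ones are
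$$
\mathcal E(n,e_a)=\bar\xi\,n\gamma^{ab}\hp_b+\bar\xi\,(n\wedge e_a\wedge K)\hp_n=-\bar\xi n\hp_a-\bar\xi\gamma_a\hp_n=-32\,e_a(f)\ .
$$
So $\mathcal E=-32\,K\wedge df$.

The vector $K$ preserves $g$ and $f$. It also preserves $\phi$, by (\ref{A4}). The right hand side of (\ref{nester}) is therefore $32K^M\nabla^N(e^{-2\phi}\partial_Nf)$, and comparison with (\ref{jn}) yields
\begin{equation}\label{boch}
e^{2\phi}\,\nabla^M\left(e^{-2\phi}\partial_Mf\right)=2Q\geq0\ .
\end{equation}
Choose coordinates $(u,v,x^a)$ with $K=\partial_v$. Then $g^{uu}=g^{ua}=0$, the matrix $g^{ab}$ is positive definite, and $g$, $\phi$, $f$ do not depend on $v$. On each wave front, that is, on the space of orbits of $K$ at fixed $u$, the operator in (\ref{boch}) is thus elliptic with no term of order zero. The maximum principle gives our last statement.

\begin{quote}
{\bf V.} \emph{On a solution calibrated by $\e$, with $K$ null and proportional to $du$, the function $f$ obeys (\ref{boch}). If the variations of $\e$ vanish on the nonempty boundary of a relatively compact domain in a wave front, they vanish in the domain. If the fronts are connected and noncompact, and $f\to0$ at infinity along each of them, then $\e$ is a Killing spinor.}
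\end{quote}

The example (\ref{ex}) provides a check. There $\xi=-\frac14b\,\e$ and $f=\frac1{16}\big((x^1)^2+(x^2)^2\big)$, and both sides of (\ref{boch}) equal $\frac14$. As V requires, $f$ does not decay along the fronts.

Statements IV and V do not cover localized sources, nor a twisting null $K$ with fluxes that fail to decay, as happens in asymptotically AdS spaces. Statements I and II apply in those cases too, wherever the fields are smooth.

\appendix
\section*{Appendix: The form equations in terms of the supersymmetry variations}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove that (\ref{C}) and (\ref{R}) are equivalent. The manipulations are those used in \cite{t,lmt} to derive (\ref{C}) from supersymmetry, except that we do not set the variations to zero. All identities hold for arbitrary fields and arbitrary doublets.

\medskip
\underline{Vectors}: we have $\nabla_MK_{iN}=\frac1{16}\eb_i\gamma_N\nabla_M\e_i$. Since $(\e_i\eb_i)_3=0$, also $\eb_i\gamma_NH_M\e_i=32H_{MNP}K_i^P$. Hence
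$$
\nabla_MK_{iN}=\pm\tfrac12H_{MNP}K_i^P+\tfrac1{16}\eb_i\gamma_N(\psi^i_M-R^i_M)\ .
$$
By (\ref{adj}), $\eb_2\gamma_MR^2_N=-\eb_1\gamma_NR^1_M$. The RR terms therefore cancel in $\nabla_MK_{1N}+\nabla_NK_{2M}$, and we get
\begin{equation}\label{A1}
(\Lie_Kg+d\Kt-\iota_KH)_{MN}=\tfrac1{16}\left(\eb_1\gamma_N\psi^1_M+\eb_2\gamma_M\psi^2_N\right)\ .
\end{equation}
The symmetric and antisymmetric parts show that (\ref{C1}) is equivalent to (\ref{R1}). The difference of the two traces is
\begin{equation}
\nabla^M\Kt_M-\tfrac18e^\phi(\gamma^MF\gamma_M\Phi^\dagger)_0=\tfrac1{32}\left(\eb_1\gamma^M\psi^1_M-\eb_2\gamma^M\psi^2_M\right)\ ,
\end{equation}
so (\ref{C4}) is equivalent to (\ref{R4}). The same cancellation of RR terms gives
\begin{equation}\label{A4}
64\,\Lie_K\phi=\eb_1\lambda_1+\eb_2\lambda_2\ .
\end{equation}

\medskip
\underline{The polyform $\Phi$}: call $B_1$ and $B_2$ the two left hand sides in (\ref{R2}), so that $B_2^\dagger=\psi^1_M\eb_2\gamma^M-\e_1\bar\rho_2$. Let $\nu=1$ in IIA and $\nu=-1$ in IIB. From (\ref{cl}),
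\begin{align*}
2e^\phi d(e^{-\phi}\Phi)&=\gamma^M\nabla_M\Phi+\nu\,\nabla_M\Phi\,\gamma^M-d\phi\,\Phi-\nu\,\Phi\,d\phi\ ,\\
8H\wedge\Phi&=H\Phi+\gamma^M\Phi H_M+\nu\,(\Phi H+H_M\Phi\gamma^M)\ ,\\
2(\iota_K+\Kt\wedge)F&=K_1F-\nu FK_2\ .
\end{align*}
Insert (\ref{var}) in $B_1+\nu B_2^\dagger$. The derivative and dilaton terms reproduce the first line. Since $H^\dagger=H$ and $H_M^\dagger=-H_M$, the terms in $H$ give $-2H\wedge\Phi$. For the RR terms, $\gamma^M\e_1\eb_1\gamma_M=-8(1-\gamma)K_1$ and $\gamma F=F$ imply
$$
\gamma^M\e_1\bar R^2_M=-\tfrac1{16}e^\phi\,\gamma^M\e_1\eb_1\gamma_MF=e^\phi K_1F\ .
$$
In the same way $\gamma^M\e_2\bar R^1_M=e^\phi K_2F^\dagger$, whose adjoint is $-e^\phi FK_2$. Altogether,
\begin{equation}
2e^\phi\left[d_H(e^{-\phi}\Phi)+(\iota_K+\Kt\wedge)F\right]=B_1+\nu B_2^\dagger\ .
\end{equation}
Now $\gamma B_1=-B_1$ while $\gamma B_2^\dagger=B_2^\dagger$. The two terms vanish separately, and (\ref{C2}) is equivalent to (\ref{R2}).

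\medskip
\underline{Five-forms}: we have $d\Omega_i=2\,dx^M\wedge(\nabla_M\e_i\,\eb_i)_5$ and $(d\phi\,\e_i\eb_i)_6=d\phi\wedge\Omega_i$. Expanding the Clifford products with (\ref{cl}),
\begin{align*}
dx^M\wedge(H_M\e_i\eb_i)_5&=H_{MNP}\,dx^M\wedge dx^N\wedge\iota^P\Omega_i\ ,\\
(H\e_i\eb_i)_6&=\tfrac12H_{MNP}\,dx^M\wedge dx^N\wedge\iota^P\Omega_i+\iota_H(\e_i\eb_i)_9\ .
\end{align*}
For any bispinors $C_M$ we also have $(\gamma^MC_M)_6=dx^M\wedge(C_M)_5+\iota^M(C_M)_7$. With (\ref{var}), these identities give
\begin{equation}\label{A3}
\begin{aligned}
&e^{2\phi}d(e^{-2\phi}\Omega_i)\pm\iota_H(\e_i\eb_i)_9-2\,\iota^M(R^i_M\eb_i)_7\\
&\qquad=2\,dx^M\wedge(\psi^i_M\eb_i)_5-2(\lambda_i\eb_i)_6=2(\rho_i\eb_i)_6-2\,\iota^M(\psi^i_M\eb_i)_7\ .
\end{aligned}
\end{equation}
Finally, multiply the last expression by $\gamma$ on the left. This exchanges degrees $k$ and $10-k$, and $\gamma\,\iota^MC=-dx^M\wedge\gamma C$. Since $\rho_i$ and $\psi^i_M$ have opposite chiralities, the result is $\pm2\left[dx^M\wedge(\psi^i_M\eb_i)_3-(\rho_i\eb_i)_4\right]$, the sign being the chirality of $\e_i$. So (\ref{C3}) is equivalent to (\ref{R3}).

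\end{document}
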